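# Complete eigenvalue expansions for the semiclassical Laplacian with a vanishing analytic magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional magnetic Laplacian as $h\to0$ when the field is real analytic and vanishes inside the domain. The order of vanishing and the singularities of the zero set are arbitrary. We prove that every eigenvalue has a complete asymptotic expansion in fractional powers of $h$. We exclude only zeros of maximal order on the boundary, and closed curves of such zeros along which the leading Taylor coefficient is constant. The proof rests on a property of the band functions attached to singular zeros: their minima are always non-degenerate in the momentum variable. For double points we determine these minima, confirming a numerical observation of Dauge, Miqueu and Raymond.

## 1. Introduction

### 1.1. The magnetic Laplacian

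Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, $\mathbf A\in C^\infty(\overline\Omega,\mathbb R^2)$ and $\mathbf B=\operatorname{curl}\mathbf A$. We denote by $\mathcal P_h$ the Neumann realization of $(-ih\nabla+\mathbf A)^2$, and by $\lambda_1(h)\le\lambda_2(h)\le\cdots$ its eigenvalues. The proofs also apply to the Dirichlet realization. We write $D=-i\partial$.

### 1.2. Motivations and context

#### 1.2.1. Overview of the literature

The analysis of vanishing fields began with Montgomery [M]. It enters superconductivity through the third critical field [PK, FH]. Helffer and Mohamed [HM] treated isolated zeros where $|\mathbf B|$ is comparable to a power of the distance. Regular zero curves are studied in [HM, HK, DR, BHR], where complete expansions require a non-degenerate "miniwell" on the curve.

Dauge, Miqueu and Raymond [DMR] obtained complete expansions for the simplest singular zero set, a transversal crossing. Shen [S] found the order of magnitude of $\lambda_1(h)$ for all fields of finite type, and a one-term asymptotics under additional assumptions. To our knowledge, the splitting of the lowest eigenvalues was not known even for a cusp.

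#### 1.2.2. When the zero set of $\mathbf B$ is arbitrary

**Assumption 1.1.** The largest order of vanishing of $\mathbf B$ on $\overline\Omega$ is an integer $k\ge1$. If $\Sigma$ is the set where this order is reached, then:

1. $\Sigma\cap\partial\Omega=\emptyset$;
2. $\mathbf B$ is real analytic near $\Sigma$;
3. $|\nabla^k\mathbf B|$ is non-constant on each connected component of $\Sigma$ that is not a point.

The last condition is empty when $\Sigma$ is finite. Some such condition is needed: on a closed curve with constant coefficient, the enclosed flux can create oscillating terms of order $h^2$ [M, HK, FP2].

At a transversal crossing, the Taylor model of the field has discrete spectrum and governs the problem. This fails when the Taylor model is a power of a linear form. The eigenfunctions then live on an anisotropic scale, near the minima of a band function that depends on the singularity. Nothing prevents these minima, a priori, from being arbitrarily degenerate. This is the main difficulty.

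### 1.3. Semiclassical expansions of the magnetic eigenvalues

**Theorem 1.2.** Under Assumption 1.1, there are an integer $q\ge1$ and real numbers $\lambda_{n,j}$, with $\lambda_{n,0}>0$, such that for all $n,M\ge1$,
$$
\lambda_n(h)=h^{\frac{2k+2}{k+2}}\Big(\sum_{j=0}^{M-1}\lambda_{n,j}\,h^{j/q}+O(h^{M/q})\Big),\qquad h\to0 .
$$

The coefficients are given by the perturbation schemes of Sections 3.1 and 3.3.

**Corollary 1.3.** Under Assumption 1.1:

1. Each gap $\lambda_{n+1}(h)-\lambda_n(h)$ is either $O(h^\infty)$ or equivalent to $c\,h^\gamma$, with $c>0$ and $\gamma$ rational.
2. The ground state energy of $(-i\nabla+\beta\mathbf A)^2$ is strictly increasing for large $\beta$.

### 1.4. Band functions and the magnetic cross in the small angle limit

For a non-constant real polynomial $p$, let $e_1(p)<e_2(p)<\cdots$ be the eigenvalues of $D_t^2+p(t)^2$ on $L^2(\mathbb R)$. The following result removes the difficulty described above.

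**Theorem 1.4.** Let $p$ be a real polynomial of degree $d\ge2$ with no term of degree $d-1$. Suppose that
$$
(\eta,\zeta)\mapsto e_1\big(\eta^dp(t/\eta)-\zeta\big),\qquad \eta>0,\ \zeta\in\mathbb R,
$$
attains its infimum at $(1,0)$. Then $\partial_\zeta^2e_1(p-\zeta)|_{\zeta=0}>0$.

For $p=t^d/d-\zeta_0$ this is known [H, HP, FP1]. For cubics we prove more. Put $\nu(a,\xi)=e_1(t^3/3-at-\xi)$. The band function of [DMR] is $\varrho_1(\alpha,\xi)=\nu(\alpha^2,\xi)$. Their computations suggest that it is minimal only at $(\pm\alpha_0,0)$, with $\alpha_0\simeq0.786$ and minimum $\mathrm S_0\simeq0.494$.

**Theorem 1.5.** The function $\nu$ has exactly one critical point in $\mathbb R^2$. It is of the form $(\alpha_0^2,0)$ with $\alpha_0>0$, and it is a non-degenerate global minimum.

Let $\omega=(\det\operatorname{Hess}\varrho_1(\alpha_0,0))^{1/2}$. Let $\varkappa_n(\varepsilon)$ be the eigenvalues of the magnetic cross $D_\tau^2+(D_\sigma-\tau^3/3+\varepsilon^2\sigma^2\tau)^2$. It is shown in [DMR] that $\varkappa_n(\varepsilon)=\mathrm S_0+O(\varepsilon)$.

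**Corollary 1.6.** As $\varepsilon\to0$, the eigenvalues $\varkappa_{2n-1}(\varepsilon)$ and $\varkappa_{2n}(\varepsilon)$ have the same complete expansion in powers of $\varepsilon^{1/2}$, beginning with $\mathrm S_0+(n-\frac12)\,\omega\,\varepsilon$. For the cusp $\mathbf B=x_2^2-x_1^3$, with $0\in\Omega$,
$$
\lambda_n(h)=\mathrm S_0\,h^{3/2}+\tfrac32\big(n-\tfrac12\big)\alpha_0^{1/3}\omega\,h^{19/12}+O(h^{13/8}).
$$

### 1.5. Organization of the paper

Section 2 localizes the eigenfunctions. Section 3 deduces Theorem 1.2 from Theorem 1.4. Its dimensional reduction is of Born–Oppenheimer type, as in [BHR], and its choice of scales follows the uncertainty principle of Fefferman and Phong [F]. Section 4 proves Theorems 1.4 and 1.5, independently of Sections 2 and 3, and then Corollary 1.6.

## 2. Bounds from below and decay estimates

Set $r=h^{1/(k+2)}$ and $\mathcal L=r^2h^{-2}\mathcal P_h$, and let $\Lambda_n$ be the eigenvalues of $\mathcal L$. Test functions supported in a disc of radius $r$ centered on $\Sigma$ show that $\Lambda_n=O(1)$ for each $n$.

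### 2.1. The components of $\Sigma$

Let $x_0\in\Sigma$, and let $\mathbf B^{x_0}$ be the Taylor polynomial of degree $k$ at $x_0$. It is homogeneous.

*Type I.* Suppose that $\mathbf B^{x_0}$ is not a multiple of the $k$-th power of a linear form. Then $|\nabla^{k-1}\mathbf B(x)|\ge c|x-x_0|$ near $x_0$, so $x_0$ is isolated in $\Sigma$.

Otherwise, choose Cartesian coordinates centered at $x_0$ in which $\mathbf B^{x_0}$ is a multiple of $x_2^k$. The set $\{\partial_2^{k-1}\mathbf B=0\}$ is an analytic graph $x_2=\gamma(x_1)=O(x_1^2)$, and
$$
\mathbf B=\sum_{j\ge0}b_j(x_1)\big(x_2-\gamma(x_1)\big)^j .
$$
Here $b_k(0)\ne0$, $b_{k-1}\equiv0$, and $\operatorname{ord}_0b_j>k-j$ for $j\le k-2$.

*Type II.* If some $b_j$ with $j\le k-2$ is not identically zero, then $x_0$ is isolated in $\Sigma$. We set
$$
\theta=\max_{j\le k-2}\frac{k-j}{\operatorname{ord}_0b_j}\in(0,1).
$$

*Type III.* If all these $b_j$ vanish identically, then $\Sigma$ coincides locally with the graph. We set $\theta=0$.

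By compactness, $\Sigma$ consists of finitely many points of type I or II and finitely many closed analytic curves of type III.

For types II and III, use tubular coordinates $(s,t)$ along the curve, with Jacobian $J$, and conjugate by $J^{1/2}$. Choose the gauge in which the potential is $\mp\big(\int_0^tJ\mathbf B\big)\,ds$; the sign plays no role. On a closed curve this is done on each arc. With
$$
s=r^\theta\sigma,\qquad t=r\tau,\qquad \hbar=r^{1-\theta},\qquad Z=\hbar D_\sigma,
$$
we obtain
$$
\mathcal L=D_\tau^2+(Z-p)\,a\,(Z-p)+U. \tag{2.1}
$$
Here $a=J^{-2}$, $p=r^{-k-1}\int_0^tJ\mathbf B$, and $U$ is $r^2$ times a real analytic function of $(s,t)$.

Let $\epsilon$ be a root of $r$ such that $r^\theta$ is an integer power of $\epsilon$. The functions $a,p,U$ have expansions in powers of $\epsilon$ whose coefficients are real, polynomial in $\tau$ and analytic in $\sigma$. The remainders grow polynomially in $\tau$, locally uniformly in $\sigma$. The leading terms are $1$, $P_\sigma(\tau)$ and $0$, where:

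- In type II, $\partial_\tau P_\sigma=\lim_{r\to0}r^{-k}\sum_jb_j(r^\theta\sigma)(r\tau)^j$. The passage to tubular coordinates does not affect this limit, since $0<\theta<1$. The polynomial $P_\sigma$ depends non-trivially on $\sigma$, and $P_{\eta^\theta\sigma}(\eta\tau)=\eta^{k+1}P_\sigma(\tau)$.
- In type III, $P_\sigma=b(\sigma)\tau^{k+1}$, where $|b|$ is a constant multiple of $|\nabla^k\mathbf B|$.

The band function of the component is $\varrho(\sigma,\xi)=e_1(P_\sigma-\xi)$.

**Lemma 2.1.** The function $\varrho$ attains its infimum at finitely many points, and $\partial_\xi^2\varrho>0$ at each of them.

*Proof.* By Lemma 4.1, the set of minimizers is compact and non-empty. In both types, the family of polynomials $P_\sigma-\xi$ is stable under $p\mapsto\eta^{k+1}p(\cdot/\eta)-\zeta$. Theorem 1.4 therefore gives $\partial_\xi^2\varrho>0$ at every minimizer.

Near a minimizer, all minimizers thus lie on an analytic graph over $\sigma$. Either the minimizer is isolated, or $\varrho$ is constant on this graph. In type II, a non-isolated minimizer with maximal $\sigma$ gives a contradiction. In type III, $\min_\xi\varrho$ is proportional to $|b(\sigma)|^{2/(k+2)}$, which is analytic and non-constant. ∎

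Let $S$ be the smallest of these minima over all components of type II or III, with $S=\infty$ if there are none. The points $(\sigma_0,\xi_0)$ where $\varrho=S$ are called *active*.

### 2.2. Lower bound and Agmon estimates

For small $h$, all $u\in H^1(\Omega)$ satisfy, in the sense of forms,
$$
\langle\mathcal Lu,u\rangle\ge c\int_\Omega\max_{j\le k}\big(r^{j-k}|\nabla^j\mathbf B|\big)^{2/(j+2)}\,|u|^2\,dx. \tag{2.2}
$$
This is the inequality of [S, §3]; see also [HM]. We recall why it holds. Put $\mathfrak m=\max_{j\le k}(|\nabla^j\mathbf B|/h)^{1/(j+2)}$ and rescale $\Omega\cap D(x,1/\mathfrak m(x))$ to unit size. The field becomes close to a polynomial of degree at most $k$ and of norm comparable to $1$. By compactness, the lowest Neumann eigenvalue of the rescaled problem is bounded below. Since $\mathfrak m$ is comparable to $\mathfrak m(x)$ on this disc, integration in $x$ gives (2.2).

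A *quasimode* is a family $(\Lambda,\psi)$, defined for values of $h$ accumulating at $0$, with the following properties: $\Lambda$ is real and bounded, $\psi\in\operatorname{Dom}\mathcal L$, $\|\psi\|\asymp1$, and $(\mathcal L-\Lambda)\psi=O(h^\infty)$ in every Sobolev norm.

Given a quasimode, let $\mathcal K$ be the set where the weight in (2.2), including the constant $c$, is at most $\Lambda+2$. Agmon's identity with the multiplier $(N+\operatorname{dist}(x,\mathcal K)/r)^N$ gives
$$
\big\|(1+\operatorname{dist}(x,\mathcal K)/r)^N\psi\big\|\le C_N\quad\text{for all }N. \tag{2.3}
$$
On $\mathcal K$ we have $|\nabla^j\mathbf B|\le Cr^{k-j}$, so $\mathcal K$ approaches $\Sigma$ as $h\to0$. More precisely:

- Near a point of type I, $|x-x_0|\le Cr$ on $\mathcal K$.
- For types II and III, the bound with $j=k-1$ gives $|\tau|\le C$.
- In type II, Taylor's formula in $x_2$ then gives $|b_j(x_1)|\le Cr^{k-j}$, hence $|\sigma|\le C$.

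We combine (2.3) with elliptic estimates on discs of radius $r$. After a cutoff near a point of type I, a gauge change and the unitary rescaling $y=(x-x_0)/r$, the family $\psi$ is bounded in the Schwartz space $\mathcal S(\mathbb R^2)$. Near the other components, all the norms
$$
\|\tau^{i}D_\tau^{j}Z^{l}\psi\| \tag{2.4}
$$
are bounded. In type II, $\psi$ is moreover $O(h^\infty)$ outside a fixed $\sigma$-interval.

### 2.3. Localization in phase space

A family with bounded norms (2.4) is *concentrated* at $(\sigma_0,\xi_0)$ if, for each $\delta>0$, it is $O(h^\infty)$ in these norms on $\{|\sigma-\sigma_0|>\delta\}$, and its $\hbar$-Fourier transform is $O(h^\infty)$ on $\{|\xi-\xi_0|>\delta\}$.

**Lemma 2.2.** Let $(\Lambda,\psi)$ be a quasimode with $\limsup\Lambda\le S$. Along a subsequence, one of the following holds:

1. The cutoff of $\psi$ near some point of type I is a quasimode.
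2. The microlocal cutoff of $\psi$ near some active point is a quasimode concentrated at that point.

*Proof.* Let $\chi\in C_c^\infty(\mathbb R^2_{\sigma,\xi})$ have no active point in its support. The symbol
$$
\chi\,\big(D_\tau^2+(P_\sigma-\xi)^2-\Lambda\big)^{-1}
$$
is smooth and compactly supported, with values in the operators preserving $\mathcal S(\mathbb R_\tau)$. Compose its $\hbar$-quantization with $\mathcal L-\Lambda$. The result is $\operatorname{Op}(\chi)$ plus terms of positive order in $\epsilon$, whose symbols are supported in $\operatorname{supp}\chi$.

Iterate this construction. Each step loses finitely many powers of $\tau$, which (2.4) controls. We get $\operatorname{Op}(\chi)\psi=O(h^\infty)$.

Consequently, a microlocal cutoff of $\psi$ near an active point is concentrated there, and it solves the equation modulo $O(h^\infty)$. By (2.4), the mass of $\psi$ in $\{|\xi|>M\}$ is $O(M^{-2})$. Hence one of the finitely many cutoffs in the statement has norm bounded below along a subsequence. ∎

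## 3. Asymptotic expansions of eigenvalues

We construct quasimodes to all orders, and then prove that they miss no eigenvalue.

### 3.1. Points of type I

This case follows [HM, DMR]. In the variable $y$, we have a formal expansion $\mathcal L=\sum r^jL_j$ with polynomial coefficients. The operator $L_0$ is the magnetic Laplacian with field $\mathbf B^{x_0}$. As in (2.2), $L_0\ge c\langle y\rangle^{2/(k+1)}$. Its resolvent is therefore compact. By Agmon and elliptic estimates, the resolvent preserves $\mathcal S(\mathbb R^2)$, and the eigenfunctions lie in $\mathcal S(\mathbb R^2)$.

Each eigenvalue of $L_0$ thus has a formal Riesz projector acting on $\mathcal S(\mathbb R^2)[[r]]$. On its range, $\mathcal L$ is a Hermitian matrix over $\mathbb C[[r]]$, which is unitarily diagonalizable by Rellich's theorem.

Borel summation and a cutoff give quasimodes $(\Lambda_{w,i},\psi_{w,i})_{i\ge1}$, where $w=x_0$. The $\Lambda_{w,i}$ have complete expansions in $r$. The rescaled $\psi_{w,i}$ converge to an orthonormal basis of $L^2(\mathbb R^2)$.

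### 3.2. The effective potential at an active point

Fix an active point and translate it to $\sigma_0=0$. Let $p_0=P_0-\xi_0$ and $X_0=D_\tau^2+p_0^2$. Let $u_0$ be the positive normalized ground state of $X_0$, and $R$ the inverse of $X_0-S$ on $u_0^\perp$. Perturbation theory and Lemma 2.1 give
$$
\langle p_0u_0,u_0\rangle=0,\qquad m:=\tfrac12\partial_\xi^2\varrho(0,\xi_0)=1-4\langle Rp_0u_0,p_0u_0\rangle>0. \tag{3.1}
$$

**Lemma 3.1.** There are real functions $\xi(\sigma,\epsilon)$, $V(\sigma,\epsilon)$ and $u(\sigma,\cdot,\epsilon)\in\mathcal S(\mathbb R)$, analytic near $(0,0)$, with $\|u\|_{L^2_\tau}=1$ and the following properties. If $X=D_\tau^2+a(p-\xi)^2+U$, then
$$
(X-V)u=O(\hbar^2),\qquad \langle a(p-\xi)u,u\rangle_\tau=O(\hbar^2),
$$
together with all derivatives. At $(0,0)$ these functions equal $\xi_0,S,u_0$, and $V(\cdot,0)$ has a strict minimum at $0$.

*Proof.* For $\epsilon=0$, solve $\partial_\xi\varrho=0$ by the implicit function theorem. Take for $(V,u)$ the corresponding lowest eigenpair. The minimum of $V(\cdot,0)$ is strict by Lemma 2.1.

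At each order in $\epsilon$, the unknown coefficients satisfy
$$
(X-V)u_j-2\xi_j(p-\xi)u-V_ju=f_j,\qquad 2\langle(p-\xi)u,u_j\rangle_\tau-\xi_j=g_j .
$$
Here $X,V,p,\xi,u$ are taken at $\epsilon=0$, and $f_j,g_j$ are known. For small $\sigma$ this system is solvable, because $m\ne0$. We truncate at order $\hbar^2$ and normalize $u$. ∎

We remove $\xi$ by the gauge factor $\exp(\frac i\hbar\int_0^\sigma\xi)$, and write $p$ for $p-\xi$ from now on. The active point becomes $(0,0)$, and
$$
\mathcal L=X-(Zap+apZ)+ZaZ .
$$
Since $u$ is real, Lemma 3.1 gives, for any function $\phi(\sigma)$,
$$
\langle\mathcal L(\phi u),u\rangle_\tau=V\phi+Z\langle au,u\rangle_\tau Z\phi+O(\hbar^2)\phi+O(\hbar^2)Z\phi, \tag{3.2}
$$
$$
(\mathcal L-V)(\phi u)=-2apu\,Z\phi+au\,Z^2\phi+O(\hbar)\phi+O(\hbar)Z\phi. \tag{3.3}
$$
The remainder coefficients in (3.3) are Schwartz in $\tau$. Cutoffs at fixed distance from the curve produce errors $O(h^\infty)$ and will be omitted.

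Apply the min-max principle and (3.2) to $n$ functions $\phi$ supported in an interval of length $2\ell$. For small $\sigma$ and $\hbar\le\ell\le\delta_0$,
$$
\Lambda_n\le\max_{[\sigma-\ell,\sigma+\ell]}V+K_n\,\hbar^2/\ell^2 . \tag{3.4}
$$
In particular, $\limsup\Lambda_n\le S$.

### 3.3. Wells and quasimodes

By Puiseux's theorem, the real critical points of $V(\cdot,\epsilon)$ near $0$ form finitely many branches $\sigma_j(\epsilon)\to0$. Each branch is a convergent series in a root of $\epsilon$.

Let $2\mu$ be the order of vanishing of $V(\cdot,0)-S$ at $0$. Define $\ell_j$ as the rational power of $\epsilon$ for which
$$
\max_{2\le i\le2\mu}|\partial_\sigma^iV(\sigma_j,\epsilon)|\,\ell_j^{\,i+2}\asymp\hbar^2,
$$
and put $\kappa_j=\hbar/\ell_j$. Then $c\hbar^{1/2}\le\ell_j\le C\hbar^{1/(\mu+1)}$, so both $\ell_j$ and $\kappa_j$ tend to $0$. For a suitable root $\epsilon'$ of $\epsilon$, Taylor's formula gives
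$$
V(\sigma_j+\ell_jy)=V(\sigma_j)+\kappa_j^2\big(W_j(y)+O(\epsilon')\big). \tag{3.5}
$$
Here $W_j$ is a non-constant polynomial, and the remainder is a series in $\epsilon'$ with polynomial coefficients.

We call the branch a *well* if $W_j\to+\infty$ at both ends. If two branches satisfy $|\sigma_i-\sigma_j|=O(\max(\ell_i,\ell_j))$, then (3.5) shows that $\ell_i=\ell_j$. It also shows that $W_i$ and $W_j$ agree up to a translation and an additive constant. We identify such branches. Distinct wells are then separated by a distance much larger than their widths.

**Lemma 3.2.** Let $w$ be a well, and let $(\mu_i,f_i)_{i\ge1}$ be the normalized eigenpairs of $mD_y^2+W_w(y)$. There are quasimodes $(\Lambda_{w,i},\psi_{w,i})$ with complete expansions in $\epsilon'$ such that, in the variable $y=(\sigma-\sigma_w)/\ell_w$,
$$
\Lambda_{w,i}=V(\sigma_w)+\kappa_w^2\big(\mu_i+O(\epsilon')\big),\qquad
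\psi_{w,i}=\ell_w^{-1/2}\big(f_i(y)\,u+O_{\mathcal S}(\epsilon')\big).
$$

*Proof.* Drop the index $w$. We have $Z=\kappa D_y$ and $\hbar=\kappa\ell$. We look for formal series
$$
\psi=\phi(y)u+\kappa\chi(y,\tau),\qquad \Lambda=V(\sigma_w)+\kappa^2\tilde\mu,
$$
with Schwartz coefficients and with $\chi\perp u_0$ in $L^2_\tau$.

Pair the equation $(\mathcal L-\Lambda)\psi=0$ with $u$ and divide by $\kappa^2$. Also project it on $u_0^\perp$ and divide by $\kappa$. These two equations together are equivalent to the original one. By (3.2), (3.3) and (3.5), they read
$$
(D_y^2+W-\tilde\mu)\phi-2D_y\langle\chi,p_0u_0\rangle_\tau=O(\epsilon'),\qquad
(X_0-S)\chi-2p_0u_0D_y\phi=O(\epsilon').
$$
The right-hand sides are series of positive order whose coefficients preserve the Schwartz class.

At order zero, $\chi=2(Rp_0u_0)D_y\phi$. By (3.1), the first equation becomes $(mD_y^2+W-\tilde\mu)\phi=0$, and we take $(\mu_i,f_i)$.

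At order $l\ge1$, the same elimination gives
$$
(mD_y^2+W-\mu_i)\phi_l=\tilde\mu_lf_i+F_l,
$$
with $F_l\in\mathcal S(\mathbb R)$ known. Since $\mu_i$ is simple, the Fredholm alternative determines $\tilde\mu_l$ and $\phi_l\in\mathcal S(\mathbb R)$. Borel summation and a cutoff finish the construction. The coefficients $\tilde\mu_l$ are real because $\mathcal L$ is self-adjoint. ∎

From now on, $w$ runs over the finite set consisting of the points of type I and the wells of all active points. Any finite subfamily of the $\psi_{w,i}$ has Gram matrix $I+o(1)$.

### 3.4. Completeness of the quasimodes

**Lemma 3.3.** Let $(\Lambda,\psi)$ be a quasimode concentrated at an active point, with $\limsup\Lambda\le S$. Set $\phi=\langle\psi,u\rangle_\tau$ and $\psi^\perp=\psi-\phi u$. There are $c,C>0$ such that, for small $h$,
$$
c\big(\|Z\phi\|^2+\|\psi^\perp\|^2\big)+\hbar^2\le\int(\Lambda+C\hbar^2-V)\,|\phi|^2\,d\sigma. \tag{3.6}
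$$

*Proof.* We may assume that $\psi$ is supported in a small fixed $\sigma$-interval. By (2.4), we may also replace $a,p,U$ by their Taylor polynomials in $\epsilon$, with an error $O(\hbar^2)$. Put
$$
N_1=\|Z\phi\|,\qquad N_2^2=\|D_\tau\psi^\perp\|^2+\|\langle\tau\rangle^{k+1}\psi^\perp\|^2 .
$$
Both $\phi$ and $\psi^\perp$ are concentrated at $(0,0)$. Hence, for any $\delta>0$ and modulo $O(h^\infty)$,
$$
\|Z^2\phi\|\le\delta N_1,\qquad \|Z\psi^\perp\|\le\delta N_2,\qquad \|\epsilon\langle\tau\rangle^Nf\|\le\delta\|f\| .
$$
The last bound holds for every $N$ and every family $f$ with bounded norms (2.4); one splits at $\langle\tau\rangle^N=\epsilon^{-1/2}$. With (3.2) and (3.3), we obtain
$$
\langle(\mathcal L-V)\psi,\psi\rangle=N_1^2-4\operatorname{Re}\langle pu\,Z\phi,\psi^\perp\rangle+\langle(X-V)\psi^\perp,\psi^\perp\rangle+\mathcal R .
$$
On the right, $p,u,X,V$ are taken at $\epsilon=0$, and $|\mathcal R|\le C\delta(N_1^2+N_2^2)+C_\delta\hbar^2$.

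For fixed small $\sigma$, consider the form
$$
(z,f)\mapsto|z|^2-4\operatorname{Re}\langle zpu,f\rangle_\tau+\langle(X-V)f,f\rangle_\tau
$$
on $\mathbb C\times u^\perp$. It is coercive, because its Schur complement is close to $m>0$. The component of $\psi^\perp$ along $u|_{\epsilon=0}$ is $O(\epsilon N_2)$. Choosing $\delta$ small, we find
$$
c(N_1^2+N_2^2)\le\int(\Lambda-V)\big(|\phi|^2+\|\psi^\perp\|_{L^2_\tau}^2\big)\,d\sigma+C\hbar^2 .
$$
Since $\Lambda-V\le o(1)$, the term containing $\psi^\perp$ can be absorbed, and $N_2\to0$. Thus $\|\phi\|\asymp1$, and (3.6) follows after increasing $C$. ∎

**Proposition 3.4.** Fix $n$, and let $(\Lambda,\psi)$ be a quasimode with $\Lambda\le\Lambda_n+r^2$. There are $w,i,M$ such that $|\langle\psi,\psi_{w,i}\rangle|\ge h^M$ along a subsequence.

*Proof.* Replace $\psi$ by the cutoff given by Lemma 2.2. This changes its scalar products with the quasimodes attached to that point by $O(h^\infty)$.

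At a point of type I, a subsequence of the rescaled $\psi$ has a non-zero limit in $L^2(\mathbb R^2)$. The conclusion follows from Section 3.1.

At an active point, put $\Lambda'=\Lambda+C\hbar^2$, with $C$ as in (3.6). Every component of $\{V<\Lambda'\}$ contains a local minimum of $V$, hence a branch $\sigma_j$. Along a subsequence, the set $\mathcal J$ of branches with $V(\sigma_j)<\Lambda'$ is constant. It is non-empty by (3.6).

Let $j\in\mathcal J$ and $y\in\mathbb R$. Since $r^2\le\hbar^2=o(\kappa_j^2)$, (3.4) and (3.5) give
$$
0<\Lambda'-V(\sigma_j)\le\kappa_j^2\Big(\max_{[y-1,y+1]}W_j+K_n+o(1)\Big).
$$
Thus $j$ is a well, and $\Lambda'-V(\sigma_j)=O(\kappa_j^2)$. By (3.5), the corresponding component lies in an interval $I_j=[\sigma_j-K\ell_j,\sigma_j+K\ell_j]$, on which $\Lambda'-V\le C\kappa_j^2$. Increasing $K$, we may replace each branch by the representative of its well.

Along a further subsequence, one well $w$ maximizes $\kappa_j\|\phi\|_{L^2(I_j)}$. Put $\mathsf n=\|\phi\|_{L^2(I_w)}$. Then (3.6) gives
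$$
\|Z\phi\|^2+\|\psi^\perp\|^2+\hbar^2\le C\kappa_w^2\,\mathsf n^2 .
$$
It follows that $\mathsf n\ge c\ell_w$ and $\|\psi^\perp\|=o(\mathsf n)$.

The functions $\Phi(y)=\mathsf n^{-1}\ell_w^{1/2}\phi(\sigma_w+\ell_wy)$ satisfy $\|\Phi\|_{L^2(-K,K)}=1$ and $\|\Phi'\|_{L^2(\mathbb R)}\le C$. In particular $|\Phi(y)|\le C\langle y\rangle$. A subsequence converges locally uniformly to some $\Phi_\infty\ne0$, and
$$
\mathsf n^{-1}\langle\psi,\psi_{w,i}\rangle\longrightarrow\int\Phi_\infty\overline{f_i}\,dy .
$$
The $f_i$ span a dense subspace of $\mathcal S(\mathbb R)$, so one of these limits is non-zero. ∎

### 3.5. Expansion of eigenvalues

*Proof of Theorem 1.2.* Fix $n$. Let $F_N$ be the span of the $\psi_{w,i}$ with $i\le N$, and let $\Pi$ be the orthogonal projector onto it. The operator $\mathcal L$ differs by $O(h^\infty)$ in norm from the direct sum of its compressions to $F_N$ and $F_N^\perp$. The eigenvalues of the first compression are the $\Lambda_{w,i}$, $i\le N$, modulo $O(h^\infty)$.

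We claim that, for some $N$ and all small $h$, the second compression has no eigenvalue $\Lambda\le\Lambda_n+r^2$. Suppose not. A corresponding normalized eigenfunction satisfies $(\mathcal L-\Lambda)\psi=\Pi\mathcal L\psi$, which is $O(h^\infty)$ in every Sobolev norm. For each $N$, pick such an $h=h_N\le1/N$, small enough that this error is at most $h_N^N$ in $H^N$. The resulting sequence is a quasimode, and it is eventually orthogonal to each $\psi_{w,i}$. This contradicts Proposition 3.4.

Hence, modulo $O(h^\infty)$, $\Lambda_n$ is the $n$-th smallest member of a finite family of real series in a root of $h$. Such series are totally ordered, so $\Lambda_n$ has a complete expansion. The root can be chosen independently of $n$, because there are finitely many $w$. Finally, $\lambda_{n,0}>0$ by (2.2). ∎

*Proof of Corollary 1.3.* The first assertion is immediate. For the second we use the difference quotient argument of [FH].

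The energy is $E(\beta)=\beta^2\lambda_1(1/\beta)$, and $E(\beta)-\|\mathbf A\|_\infty^2\beta^2$ is concave. The right derivative of $E$ therefore satisfies
$$
E'_+(\beta)\ge\delta^{-1}\big(E(\beta+\delta)-E(\beta)\big)-\|\mathbf A\|_\infty^2\,\delta .
$$
Take $\delta=\beta^{-2}$ and expand $E$ with remainder $O(\beta^{-4})$. The right-hand side is equivalent to $\frac2{k+2}\lambda_{1,0}\,\beta^{-k/(k+2)}$, which is positive. ∎

## 4. Band functions and small angle limit

### 4.1. Preliminaries

**Lemma 4.1.** Among real polynomials of degree $d\ge2$ with a given leading coefficient and no term of degree $d-1$, the sets $\{e_1(p)\le C\}$ are compact.

*Proof.* If $e_1(p)\le C$, the normalized ground state $u$ has bounded $\|u\|_\infty$ and $\|pu\|$. Hence $\{|p|\le C'\}$ has measure bounded below, for a suitable $C'$. This set has at most $d$ components, so it contains an interval of length bounded below.

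All derivatives of $p$ are then bounded at the center $t_0$ of that interval. Since $p^{(d-1)}(t_0)$ is a fixed non-zero multiple of $t_0$, the point $t_0$ is bounded. So are the coefficients of $p$. ∎

### 4.2. A spectral gap in degree at least four

For pure powers, Helffer and Persson [HP] derive non-degeneracy from a virial identity and a lower bound on a spectral gap. We need such a bound for all polynomials at once. We obtain it from an extremal property of monic polynomials, combined with a nodal rearrangement of Krahn–Szegő type.

**Proposition 4.2.** Let $d\ge4$ and $E_d=\inf_\zeta e_1(t^d-\zeta)$. Every real monic polynomial $p$ of degree $d$ satisfies
$$
e_2(p)>\frac{d+5}{d+1}\,E_d .
$$

*Proof. Step 1: a polynomial inequality.* The theorem of Korkin and Zolotarev [KZ] states that
$$
\int_G|p|\,dt\ge4\,(|G|/4)^{d+1} \tag{4.1}
$$
for every real monic $p$ of degree $d$ and every interval $G$.

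A classical contraction argument extends (4.1) to measurable sets $G$ of finite measure. The map $\Psi(t)=|G\cap(-\infty,t)|$ is 1-Lipschitz, and it sends Lebesgue measure on $G$ to Lebesgue measure on $(0,|G|)$. If $z_i$ are the roots of $p$, then $|p(t)|\ge\prod_i|\Psi(t)-\Psi(\operatorname{Re}z_i)|$. It remains to apply (4.1) on $(0,|G|)$.

*Step 2: rearrangement.* The second eigenfunction has two nodal intervals. Multiply it on each of them by a constant, so as to obtain $f\ge0$ with maximum $1$ on both. Then
$$
\int(f'^2+p^2f^2)=e_2(p)\int f^2,
$$
and $f$ takes every value in $(0,1)$ at least four times.

Let $f^*$ be the decreasing rearrangement of $f$, and $p_*$ the increasing rearrangement of $|p|$, both on $(0,\infty)$. The coarea formula and the Cauchy–Schwarz inequality give $\int f'^2\ge16\int(f^*)'^2$. Also $\int p^2f^2\ge\int p_*^2(f^*)^2$. With $v(x)=f^*(4x)$ and $g(x)=p_*(4x)$, we obtain from (4.1)
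$$
e_2(p)\int_0^\infty v^2\ge\int_0^\infty(v'^2+g^2v^2),\qquad I(x):=\int_0^xg\ge x^{d+1}. \tag{4.2}
$$
The function $g$ is non-decreasing.

*Step 3: lower bounds.* Let $\mu>0$, and let $(x_1,x_2)$ be an interval of length $\ell<\pi/(2\mu)$. Let $0\le\varphi\le I(x_2)-I(x_1)$. Choose $\vartheta$ with $0\le\vartheta'\le g$ and total increment $\varphi$, and put $z=ve^{i\vartheta}$.

Comparing $z$ with the solution of $z''+\mu^2z=0$ that has the same endpoint values, we get
$$
\int_{x_1}^{x_2}\big(v'^2+(g^2-\mu^2)v^2\big)\ge\frac{\mu}{\sin\mu\ell}\Big(\big(v(x_1)^2+v(x_2)^2\big)\cos\mu\ell-2v(x_1)v(x_2)\cos\varphi\Big).
$$
Minimizing over one endpoint value gives, for either $i=1$ or $i=2$,
$$
\int_{x_1}^{x_2}\big(v'^2+(g^2-\mu^2)v^2\big)\ge\mu\,v(x_i)^2\,\Gamma(\ell,\varphi),\qquad
\Gamma(\ell,\varphi)=\frac{\cos2\mu\ell-\cos2\varphi}{\sin2\mu\ell}. \tag{4.3}
$$

Suppose that $\mu L<\pi/2$ and $I(L)\ge\mu L$. Apply (4.3) on $(0,L)$ with $\varphi=\mu L$, and note that $g\ge\mu$ beyond $L$. By (4.2), $e_2(p)\ge\mu^2$. Choosing $L=\mu^{1/d}$, we deduce
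$$
e_2(p)\ge(\pi/2)^{2d/(d+1)}. \tag{4.4}
$$

We also claim that
$$
e_2(p)\ge1.48^2>2.19. \tag{4.5}
$$
Take $\mu=1.48$. If $I(1)\ge\mu$, the preceding argument applies with $L=1$. Otherwise $\varphi=I(1)\in[1,1.48]$. We have $I(1.2)\ge1.2^5>2.48$, and hence $g\ge\mu$ beyond $1.2$.

Apply (4.3) on $(0,1)$ and on $(1,1.2)$, keeping the endpoint $1$. It remains to check that
$$
\Gamma(1,\varphi)+\Gamma(0.2,\,2.48-\varphi)\ge0\quad\text{for }\varphi\in[1,1.48].
$$
This function is concave on $[1,1.48]$. At $\varphi=1.48$, its first term is zero and its second is positive. At $\varphi=1$, it equals
$$
\frac{\cos2.96-\cos2}{\sin2.96}+\frac{\cos0.592-\cos2.96}{\sin0.592}>-3.15+3.24>0 .
$$
This proves (4.5).

*Step 4: upper bounds.* Let $\phi$ be normalized, let $T=\|\phi'\|^2$, and let $W$ be at least the variance of $t^d$ for the measure $\phi^2dt$. Optimizing over dilations of $\phi$ gives
$$
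\frac{d+5}{d+1}E_d\le\frac{d+5}{d}\,(d\,T^dW)^{1/(d+1)}. \tag{4.6}
$$

For $4\le d\le8$, take $\phi$ proportional to $(1-t^2)_+^2$. Then $T=3$ and $\int t^{2n}\phi^2=\prod_{i=0}^{n-1}\frac{2i+1}{2i+11}$. This gives:

| $d$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $W$ | $\frac7{2431}-\frac9{143^2}$ | $\frac{63}{46189}$ | $\frac3{4199}$ | $\frac3{7429}$ | $\frac9{37145}$ |
| upper bound for (4.6) | 2.147 | 2.176 | 2.158 | 2.153 | 2.156 |

These cases follow from (4.5).

For $d\ge9$, take $\phi=\cos(\pi t/2)$ on $[-1,1]$. Then $T=\pi^2/4$. Since $\phi\le\frac\pi2(1-|t|)$, we may take $W=\pi^2/[(2d+1)(2d+2)(2d+3)]$. By (4.4), it suffices to show that
$$
\Big(1+\frac5d\Big)^{d+1}\frac{\pi^2d}{(2d+1)(2d+2)(2d+3)}<1 .
$$
At $d=9$ the left-hand side is less than $0.93$. Its logarithmic derivative is at most $\frac1d\big(\frac{20}{d+5}-\frac{2d-1}{d+1}\big)$, which is negative for $d\ge9$. ∎

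### 4.3. The cubic band function

Let $p=t^3/3-at-\xi$ and $\lambda=\nu(a,\xi)$. Let $u$ be the positive normalized ground state, and $\rho=u^2$. We complete a square using a primitive of the current, as Correggi and Rougerie do with their cost function [CR].

**Lemma 4.3.** Let $\chi=1$ or $\chi=t$. Suppose that $\int\chi p\rho=0$, and that $G(t)=2\int_t^\infty\chi p\rho$ satisfies $|G|<|\chi|\rho$ almost everywhere. Then $\delta=0$ is the unique minimizer of $\delta\mapsto e_1(p-\delta\chi)$, and it is non-degenerate.

*Proof.* Put $g=G/\rho$. For real $w\in C_c^\infty(\mathbb R)$, integration by parts gives
$$
\int\big((uw)'^2+((p-\delta\chi)^2-\lambda)\rho w^2\big)=\int\rho\,(w'-\delta gw)^2+\delta^2\int(\chi^2-g^2)\rho w^2 .
$$
By density, $e_1(p-\delta\chi)\ge\lambda+\delta^2\int(\chi^2-g^2)u_\delta^2$, where $u_\delta$ is the normalized ground state for $p-\delta\chi$. Both assertions follow. ∎

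**Lemma 4.4.** Suppose that $\partial_\xi\nu(a,\xi)=0$, and that either $a=0$ or $\partial_a\nu(a,\xi)=0$. Then $\xi=0$ and $\partial_\xi^2\nu(a,0)>0$.

*Proof.* We have $\int p\rho=0$. Let $G=2\int_t^\infty p\rho$. Since $\nu$ is even in $\xi$, Lemma 4.3 reduces the claim to the inequalities $\rho\pm G>0$. Both functions tend to $0$ at $\pm\infty$.

*The function $\rho-G$.* Its derivative is $2u(u'+pu)$. The function $N=(u'+pu)e^{-\int_0^tp}$ tends to $0$ at $\pm\infty$, and
$$
N'=(t^2-a-\lambda)\,u\,e^{-\int_0^tp}.
$$
Thus $N'$ has the successive signs $+,-,+$, and $N$ is first positive and then negative. Hence $\rho-G>0$.

*The function $\rho+G$.* We compute
$$
(\rho+G)'=2u(u'-pu),\qquad (\rho+G)''=2(u'-pu)^2-2(\lambda+p')\rho .
$$
Suppose that $\rho+G$ has a non-positive minimum at $t_1$. At this point,
$$
u'=pu,\qquad p'\le-\lambda,\qquad G\le-\rho. \tag{4.7}
$$
This forces $a>0$. So $\partial_a\nu=0$, that is, $\int G=2\int tp\rho=0$.

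Set $e=u'^2+(\lambda-p^2)u^2$ and $F(t)=\int_t^\infty sG(s)\,ds$. Then $e'=-2pp'\rho$, and therefore
$$
e=p'G+2F. \tag{4.8}
$$
By (4.7), $e(t_1)=\lambda\rho(t_1)\le(p'G)(t_1)$, so $F(t_1)\le0$. We show that this is impossible.

Letting $t\to-\infty$ in (4.8) gives $\int tG=0$. Being orthogonal to $1$ and $t$, the function $G$ changes sign at least twice. Since $G'=-2p\rho$, the polynomial $p$ has three simple roots $r_1<r_2<r_3$. Moreover, $G$ is negative exactly on an interval $(z_1,z_2)$, with $r_1<z_1<r_2<z_2<r_3$. This interval contains $t_1$, and on it $F'=-tG$ has the sign of $t$. There are three cases.

- *Suppose $z_1\le0\le z_2$.* Then $F(t_1)\ge F(0)=H(0)$, where $H(t)=\int_t^\infty(s-t)G(s)\,ds$. Both $H$ and $H'$ vanish at $\pm\infty$, and $H''=G$. So $H$ is convex and positive outside $(z_1,z_2)$, and concave inside. Hence $H(0)>0$.
- *Suppose $z_1>0$.* Then $F(t_1)\ge F(z_1)$. On $(-\sqrt a,z_1)$ we have $p>0>p'$, so $e$ increases there. By (4.8),
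$$
2F(z_1)=e(z_1)>e(-\sqrt a)=2F(-\sqrt a)=-2\int_{-\infty}^{-\sqrt a}sG(s)\,ds>0 .
$$
- *Suppose $z_2<0$.* This reduces to the previous case by $(t,\xi)\mapsto(-t,-\xi)$.

In every case $F(t_1)>0$, a contradiction. ∎

*Proof of Theorem 1.5.* By Lemma 4.1, $\nu$ attains its infimum. Let $(a,\xi)$ be any critical point. Lemma 4.4 gives $\xi=0$ and $\partial_\xi^2\nu>0$. Then $\rho$ is even and $\int_0^\infty tp\rho=0$, which forces $a>0$.

The function $G=2\int_t^\infty sp\rho\,ds$ is odd. It is positive for $t>0$, because $p$ changes sign exactly once there. For $t>0$ we have
$$
(t\rho-G)'=2tuM,\qquad M=u'+\Big(p+\frac1{2t}\Big)u,
$$
and
$$
\Big(Mt^{-1/2}e^{-\int_0^tp}\Big)'=\Big(\frac23t^2-\lambda-\frac3{4t^2}\Big)\,u\,t^{-1/2}e^{-\int_0^tp}.
$$
The function differentiated on the left starts from $+\infty$, decreases, and then increases to $0$. So $M$ is first positive and then negative. Since $t\rho-G$ vanishes at $0$ and at $+\infty$, we get $0<G<t\rho$.

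By Lemma 4.3, $a$ is the unique minimizer of $\nu(\cdot,0)$, and $\partial_a^2\nu>0$. The critical point is therefore unique. Its Hessian is diagonal because $\nu$ is even in $\xi$. ∎

### 4.4. Proof of Theorem 1.4

A dilation of $t$ and a change of sign allow us to normalize the leading coefficient of $p$.

For $d=2$, the statement is Helffer's theorem [H] that $\zeta\mapsto e_1(t^2/2-\zeta)$ has a unique minimum, which is non-degenerate.

For $d=3$, write $p=t^3/3-at-\xi$. Minimality in $(\eta,\zeta)$ gives the hypotheses of Lemma 4.4, which concludes.

For $d\ge4$, take $p$ monic, with normalized ground state $u$. Letting $\eta\to0$ shows that $e_1(p)\le E_d$. We have
$$
e_1\big(\eta^dp(t/\eta)\big)=\eta^{-2}e_1(\eta^{d+1}p).
$$
Differentiating in $\eta$ and in $\zeta$ at the minimum therefore gives
$$
\|pu\|^2=\frac{e_1(p)}{d+1},\qquad \langle pu,u\rangle=0 .
$$
Let $R$ be the reduced resolvent at $e_1(p)$. By Proposition 4.2,
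$$
\tfrac12\partial_\zeta^2e_1(p-\zeta)\big|_{\zeta=0}=1-4\langle Rpu,pu\rangle\ge1-\frac{4e_1(p)}{(d+1)\,(e_2(p)-e_1(p))}>0. \qquad∎
$$

### 4.5. The small angle limit and the cusp

*Proof of Corollary 1.6.* With $s=\varepsilon\sigma$, the magnetic cross becomes
$$
D_\tau^2+(\varepsilon D_s-\tau^3/3+s^2\tau)^2 .
$$
This is (2.1) with $\hbar=\epsilon=\varepsilon$, $a=1$ and $U=0$. By [DMR, §4.2.2], this operator plus $1$ is bounded below by $c(|s^2-\tau^2|+2|\tau|)^{1/2}$, uniformly in $\varepsilon$. This bound replaces (2.2), and Sections 2 and 3 apply.

By Theorem 1.5, the active points are $(\pm\alpha_0,0)$. Each carries one well, with $\ell=\varepsilon^{1/2}$ and model operator
$$
\tfrac12\big(\partial_\xi^2\varrho_1\,D_y^2+\partial_\alpha^2\varrho_1\,y^2\big).
$$
Its eigenvalues are $(n-\frac12)\omega$. The symmetry $\psi(s,\tau)\mapsto\overline{\psi(-s,\tau)}$ exchanges the two wells, so their expansions coincide.

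For the cusp, $k=2$, $\theta=2/3$, $\hbar=h^{1/12}$ and $\varrho(\sigma,\xi)=\nu(\sigma^3,\xi)$. The only active point is $(\alpha_0^{2/3},0)$. There, $(\det\operatorname{Hess}\varrho)^{1/2}=\frac32\alpha_0^{1/3}\omega$. Lemma 3.2 applies with $\epsilon'=\hbar^{1/2}$ and gives the stated formula. ∎

## References

[BHR] V. Bonnaillie-Noël, F. Hérau, N. Raymond, *Magnetic WKB constructions*, Arch. Ration. Mech. Anal. 221 (2016).

[CR] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014).

[DMR] M. Dauge, J.-P. Miqueu, N. Raymond, *On the semiclassical Laplacian with magnetic field having self-intersecting zero set*, arXiv:1807.09028.

[DR] N. Dombrowski, N. Raymond, *Semiclassical analysis with vanishing magnetic fields*, J. Spectr. Theory 3 (2013).

[F] C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. 9 (1983).

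[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[FP1] S. Fournais, M. Persson Sundqvist, *A uniqueness theorem for higher order anharmonic oscillators*, J. Spectr. Theory 5 (2015).

[FP2] S. Fournais, M. Persson Sundqvist, *Lack of diamagnetism and the Little–Parks effect*, Comm. Math. Phys. 337 (2015).

[H] B. Helffer, *The Montgomery model revisited*, Colloq. Math. 118 (2010).

[HK] B. Helffer, Yu. A. Kordyukov, *Semiclassical analysis of Schrödinger operators with magnetic wells*, arXiv:0812.5038.

[HM] B. Helffer, A. Mohamed, *Semiclassical analysis for the ground state energy of a Schrödinger operator with magnetic wells*, J. Funct. Anal. 138 (1996).

[HP] B. Helffer, M. Persson, *Spectral properties of higher order anharmonic oscillators*, J. Math. Sci. 165 (2010).

[KZ] A. Korkine, G. Zolotareff, *Sur un certain minimum*, Nouv. Ann. Math. 12 (1873).

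[M] R. Montgomery, *Hearing the zero locus of a magnetic field*, Comm. Math. Phys. 168 (1995).

[PK] X.-B. Pan, K.-H. Kwek, *Schrödinger operators with non-degenerately vanishing magnetic fields in bounded domains*, Trans. Amer. Math. Soc. 354 (2002).

[S] Z. Shen, *The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain*, arXiv:2505.03690.
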